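# From Local to Global Identifiability of Diagnostic Classification Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jacobian rank condition can be checked for any diagnostic classification model (DCM), but it certifies only local identifiability. We prove that it certifies global identifiability when it is applied with one item left out. Precisely, a DCM is generically identifiable if every attribute is detected by two items, either of which can be deleted without losing the rank condition. The theorem holds for every analytic parameterization, and it allows multi-category responses, multi-level attributes and attribute hierarchies. The rank condition for the full test is necessary, and an example shows that the spare item cannot be dropped. For $K$ binary attributes, the standard generic conditions require $2K+1$ binary items. We show that $K+2$ suffice for main-effect models with $K\ge7$, and that $K+\log_2K+O(1)$ suffice with arbitrary interactions. Both bounds are within one item of the best possible. The same condition yields consistent recovery of the number of attributes, the $Q$-matrix and the partial information structure.

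## 1 Introduction

Cognitive diagnosis classifies examinees or patients according to several discrete attributes. Models in common use include the DINA and NIDA models [16], the DINO model [24], the reduced RUM [13], the LCDM [14] and the G-DINA model [6]. Each is a latent class model whose response probabilities are tied together by a $Q$-matrix and a parametric form. Fang, Liu and Ying [7] sought an identifiability theory that serves all such models at once. They also identified the obstacle: a DCM occupies a null set among latent class models, so generic results for the unrestricted model [1] say nothing about it.

Two general tools are available. The first is the Jacobian rank condition of McHugh [21] and Goodman [8]. It takes full account of the parameterization, and it is necessary for generic identifiability. However, it does not exclude a second, distant parameter value with the same response distribution; see [15, 22] for discussions of this gap.

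The second tool is Kruskal's theorem [17], together with related arguments that split the test into separately informative parts. These give global conclusions but need long tests. For $K$ binary attributes and binary responses, the $Q$-matrix condition of [7] asks for three identity submatrices, and that of Xu [25] for two identity submatrices and further items. Culpepper [5] weakened the need for single-attribute items. The generic conditions of Gu and Xu [11, 12] and of Chen, Culpepper and Liang [4] remove that need, but still require at least $2K+1$ items. Sharper results have been obtained for special families, including the DINA model [10, 12], Boolean factor models [18], and models with only single-attribute items [9].

This paper shows that the first tool is already a global one. Call an item *dispensable* if the test without it satisfies the rank condition. Our main theorem states that a DCM is generically identifiable as soon as each attribute is detected by two dispensable items. For the usual multi-parameter models it gives

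$$\text{rank condition without any one item}\ \Longrightarrow\ \text{generic identifiability}\ \Longrightarrow\ \text{rank condition}.$$

Global identifiability is thus reduced to linear algebra, at the cost of one item. A companion theorem covers latent class models with no attribute structure at all. We then derive explicit conditions on the $Q$-matrix, which asymptotically halve the required test length. The method also compares models with different $Q$-matrices, parameterizations and numbers of classes.

The proof rests on one observation. Weighting the responses to an item and summing that item out has the same effect as reweighting the population. If the item is dispensable, this determines how a competing parameter value responds to the reweighting. Two items that detect the same attribute describe the same reweighting in two ways. Comparing the two descriptions forces each competing class to lie within one true class.

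The idea that redundancy turns local uniqueness into global uniqueness has precedents. Tanigawa [23] proved it for bar-joint frameworks that stay rigid when any vertex is deleted. Casarotti and Mella [2] and Massarenti and Mella [20] proved it for secant varieties, where the redundancy is one additional mixture component. The latter results concern components in general position, so they meet the obstacle noted in [7]. Forming weighted sums over an item's responses is a standard device; see, for instance, [25]. Our use of codes to find independent tangent spaces adapts an idea of [3].

Section 2 sets up the models and definitions. Section 3 states the results, and Section 4 discusses their scope. The proofs are in the appendix.

## 2 Preliminaries

### 2.1 Latent class models and diagnostic classification models

A test has $J$ items, and the response to item $j$ takes values in $\{1,\dots,k_j\}$. A latent class is an attribute profile $\alpha=(\alpha_1,\dots,\alpha_K)$ from a finite set $\mathcal A$ of size $M$. The set $\mathcal A$ need not be a Cartesian product, so hierarchies are allowed. Given a binary $J\times K$ matrix $Q$, item $j$ *requires* the attributes in $S_j=\{k:q_{jk}=1\}$.

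Let $p_j^y(\alpha)$ be the probability of response $y$ to item $j$ in class $\alpha$, and put $p_j(\alpha)=(p_j^y(\alpha))_y$. This vector depends on $\alpha$ only through $\alpha_{S_j}$. We assume that it is a real analytic function of $(\theta_0,\theta_j)$, where $\theta_0$ is shared among items and $\theta_j$ belongs to item $j$. Each $\theta_l$ ranges over a connected open subset of a Euclidean space, possibly of dimension zero. Write $\theta=(\theta_0,\dots,\theta_J)$.

The attribute distribution is $\pi=e^\lambda$ with $\lambda\in\Lambda$. Here $\Lambda$ is a linear space of functions on $\mathcal A$ that contains every function of $\alpha_{S_j}$, for each $j$. The usual case of *free proportions* is $\Lambda=\mathbb R^{\mathcal A}$, and smaller spaces give log-linear models. Under local independence the response distribution is

$$P(\theta,\pi)=\sum_{\alpha\in\mathcal A}\pi_\alpha x_\alpha,\qquad x_\alpha=p_1(\alpha)\otimes\cdots\otimes p_J(\alpha).\tag{1}$$

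We leave $\pi$ unnormalized. This is harmless, because $P$ and $\pi$ have the same total mass. Let $P_{-j}$ be the marginal of $P$ without item $j$, and let $\theta_{-j}$ be $\theta$ without $\theta_j$. Null sets refer to Lebesgue measure on $(\theta,\lambda)$, whose dimension we denote by $d$.

**Definition 1.** Item $j$ *detects* attribute $k$ at $\theta$ if $p_j(\alpha)\ne p_j(\alpha')$ whenever $\alpha_k\ne\alpha'_k$. It *detects* attribute $k$ if this holds at some $\theta$, and hence at almost every $\theta$.

### 2.2 Examples

**Example 1 (link models).** Responses and attributes are binary, and the probability of a positive response is $g(\eta_j(\alpha))$. The function $g$ is analytic on an open interval, takes values in $(0,1)$, and has nonvanishing derivative. The item parameter $\eta_j$ takes values in that interval. It belongs to a linear space of functions of $\alpha_{S_j}$ containing $1$ and each $\alpha_k$, $k\in S_j$.

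When these functions span the space, we have a *main-effect model*. The identity, logarithmic and logit links then give the additive CDM, the reduced NC-RUM and the C-RUM. Allowing all interactions gives the G-DINA model and the LCDM. In every link model, an item detects each attribute that it requires.

**Example 2 (NIDA, DINA and DINO models).** In the NIDA model the slipping and guessing parameters form $\theta_0$, and an item again detects each attribute that it requires. In the DINA and DINO models, a single-attribute item detects its attribute.

**Example 3 (general latent class models).** Any analytically parameterized latent class model with free proportions is obtained by taking one attribute with $M$ levels.

### 2.3 Local and global identifiability

Two parameter values, possibly from different models, are *equivalent* if a bijection between their classes preserves all $\pi_\alpha$ and all $p_j(\alpha)$.

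**Definition 2.** A model is *generically identifiable* if, for almost every $(\theta,\pi)$, each parameter value of the model with the same distribution (1) is equivalent to $(\theta,\pi)$.

The competing value is arbitrary; only the true value must avoid a null set. The property is inherited by any subset of the parameter space with nonempty interior, so monotonicity constraints may be added freely.

**Definition 3.** A model is *locally identifiable* if the Jacobian of $P$ has full column rank at some point. Item $j$ is *dispensable at* $(\theta,\pi)$ if the Jacobian of $P_{-j}$ with respect to $(\theta_{-j},\lambda)$ has full column rank there. It is *dispensable* if this holds at some point.

By analyticity, each rank condition holds almost everywhere once it holds at one point.

Suppose that the item parameterization is not redundant, meaning that $\theta\mapsto(p_j)_j$ is an immersion at some point. Then generic identifiability implies local identifiability. Otherwise the constant rank theorem would give, through almost every point, a curve along which $P$ is constant and $((p_j)_j,\pi)$ is not. The converse implication fails.

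**Example 4.** Take two classes with proportions $1-\rho$ and $\rho$, and two binary items. Item $j$ has success probabilities $\theta_j$ and $\theta_j+\delta$, with $\delta\in(0,1)$ known. The response means are $\theta_j+\delta\rho$ and the covariance is $\delta^2\rho(1-\rho)$. The Jacobian is nonsingular when $\rho\ne1/2$. Yet $\rho'=1-\rho$ and $\theta_j'=\theta_j+\delta(2\rho-1)$ give the same distribution, so identifiability fails on an open set.

## 3 On the global identifiability of diagnostic classification models

### 3.1 Identifiability of item parameters and the attribute distribution

Our main result is the following.

**Theorem 1.** *Consider any model of Section 2.1 that satisfies the following condition.*

- *A1. Every attribute is detected by at least two dispensable items.*

*Then the model is generically identifiable.*

The two items are deleted one at a time, never together. One item may serve many attributes.

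**Corollary 1.** *Suppose that each item detects the attributes it requires, and that each attribute is required by at least two items. If the model remains locally identifiable after the deletion of any one item, then it is generically identifiable.*

Example 4 shows that the deletion cannot be omitted. With a third item of the same kind, the corollary applies.

Checking A1 takes at most $J$ rank computations, each at a single parameter value of the user's choice. For the named models of Examples 1 and 2, the probabilities are rational in suitable coordinates. The computation can then be done in exact arithmetic, and it is a proof of generic identifiability.

The next theorem makes no reference to attributes. It allows arbitrary equality constraints among the response probabilities. Say that item $j$ *distinguishes* two classes if their response distributions for that item differ at some $\theta$.

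**Theorem 2.** *Consider a latent class model as in Example 3 that satisfies the following condition.*

- *B1. Every two classes are distinguished by at least four dispensable items.*

*Then the model is generically identifiable. In particular, every such model with $J\ge4$ that remains locally identifiable after the deletion of any three items is generically identifiable.*

### 3.2 Conditions on the $Q$-matrix

For a set $A$ of attributes, let $N(A)$ be the set of items that require some attribute in $A$. The *surplus* of $Q$ is
$$s(Q)=\min_{A\ne\emptyset}\big(|N(A)|-|A|\big).$$

**Theorem 3.** *Consider a main-effect model with any link, with $\mathcal A=\{0,1\}^K$, free proportions and $K\ge7$.*

1. *The model is locally identifiable if and only if $s(Q)\ge1$. In particular, it is not generically identifiable if $s(Q)\le0$.*
2. *The model is generically identifiable if $s(Q)\ge2$.*

For example, let $J=K+2$, and let attribute $k$ be required by items $k$, $k+1$ and $k+2$, with the other entries of $Q$ arbitrary. Then $s(Q)=2$. No test with $K$ items is identifiable. The generic conditions of [4, 11, 12] imply $|N(A)|\ge2|A|+1$, so Theorem 3 covers every design that satisfies them.

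**Theorem 4.** *Consider any link model, with any $\mathcal A\subseteq\{0,1\}^K$ and any admissible $\Lambda$. Suppose that, after a permutation of its rows, $Q\ge\binom{I_K}{B}$ entrywise, where the binary matrix $B$ satisfies the following conditions.*

- *C1. Each column of $B$ has at least three ones.*
- *C2. Any two columns of $B$ differ in at least two rows.*

*Then the model is generically identifiable.*

Because $Q$ only has to dominate this pattern, no single-attribute item is needed.

Let $r$ be the least positive integer with $2^r\ge K+r+1$. There are $2^r-r-1$ binary columns of length $r+1$ whose weight is odd and at least three, and any $K$ of them satisfy C1 and C2. Hence $K+r+1$ items suffice. Conversely, take $Q$ to be all ones, with all profiles and all interactions. This model has $2^K(J+1)$ parameters, which forces $J\ge K+r$. That extreme case is the unrestricted latent class model, for which sharp bounds are known [2, 20]. Theorem 4 holds for every restricted model as well.

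| Number of attributes | 8 | 10 | 20 |
|---|---|---|---|
| Items needed in [4, 11, 12] | 17 | 21 | 41 |
| Items needed in Theorem 4 | 13 | 15 | 26 |
| Items needed in Theorem 3 | 10 | 12 | 22 |

### 3.3 Identifiability of the partial information structure and the $Q$-matrix

Following [7], the *partial information* of item $j$ is the partition of the classes according to the value of $p_j(\alpha)$. Equivalent parameter values have the same partial information, up to relabeling.

Theorem 1 will be deduced from a comparison of two arbitrary models $\mathcal M$ and $\mathcal M'$ for the same items. Primes refer to $\mathcal M'$. The two models may differ in their attributes, $Q$-matrices, parameterizations and dimensions.

**Theorem 5.** *Fix any $\theta$ in $\mathcal M$ and a set $D$ of items such that every attribute of $\mathcal M$ is detected at $\theta$ by two items of $D$. For almost every $\pi$ the following holds. If $P'(\theta',\pi')=P(\theta,\pi)$, and each item of $D$ is dispensable in $\mathcal M'$ at $(\theta',\pi')$, then there is a surjection $\sigma:\mathcal A'\to\mathcal A$ with*
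$$\pi_\alpha x_\alpha=\sum_{\beta:\,\sigma(\beta)=\alpha}\pi'_\beta x'_\beta\qquad\text{for all }\alpha\in\mathcal A.\tag{2}$$
*Moreover, the two parameter values are equivalent in each of the following cases.*

1. *$M'\le M$.*
2. *$D$ contains all items, each item of $\mathcal M$ detects at $\theta$ the attributes it requires, and the vectors $x'_\beta$ are distinct.*

In case 2, any exact fit that passes the leave-one-out rank check reproduces the true classes. The analyst does not need to know the true model or its number of classes.

This leads to a consistent estimator. Take a finite list of candidate models, each with a compact set of normalized parameter values. Given $n$ independent observations, maximize the likelihood over each set and select a candidate by BIC. For item $j$, place two classes in the same block when their estimated response vectors are within distance $n^{-1/4}$.

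**Theorem 6.** *Suppose that every candidate satisfies the hypotheses of Corollary 1. Let the true parameter lie in the compact set of one candidate and outside a null set. Then, up to relabeling, the estimated response probabilities and class proportions are $\sqrt n$-consistent. With probability tending to one, the number of classes and the partial information of every item are recovered. If each candidate has $\mathcal A=\{0,1\}^K$ for its own $K$, then $K$ and $Q$ are also recovered, up to a permutation of columns.*

## 4 Discussion

Theorem 1 replaces model-specific uniqueness arguments by one rank check. Because the check uses the parameterization, it applies to tests that are far too short to identify an unrestricted model with the same number of classes.

The results have three limits. First, they are generic, and they do not describe the exceptional null set. They therefore complement the conditions of [7, 10, 25], which guarantee identifiability at every admissible parameter value. Second, Kruskal's theorem excludes all competing latent class models with $M$ classes. Our theorems exclude competitors within the model, and competitors in other models that pass the rank check. Third, Theorem 3 does not decide global identifiability when $s(Q)=1$.

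Some restriction on $K$ is needed in the first part of Theorem 3. For $K\le5$, the all-ones matrix with $K+1$ rows has surplus one, but its $2^K+(K+1)^2$ parameters outnumber the $2^{K+1}$ response patterns. For small $K$, Theorem 1 can be applied directly.

## Appendix A: Technical proofs

Products and quotients of functions on $\mathcal A$ or $\mathcal A'$ are taken pointwise.

Call an equality $P(\theta,\pi)=P'(\theta',\pi')$ *persistent* if there is an analytic map $\nu\mapsto(\psi(\nu),\varphi(\nu))$ into the parameter space of $\mathcal M'$, defined for $\nu\in e^\Lambda$ near $\pi$, such that
$$P(\theta,\nu)=P'(\psi(\nu),\varphi(\nu)),\qquad(\psi(\pi),\varphi(\pi))=(\theta',\pi').\tag{3}$$

**Lemma 1.**

*(a) Outside a null set of $(\theta,\pi)$, every equality $P(\theta,\pi)=P'(\theta',\pi')$ at which the Jacobian of $P'$ has full column rank is persistent. For each fixed $\theta$, the same holds outside a null set of $\pi$.*

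*(b) Suppose that $\mathcal M$ is locally identifiable, that $d'\le d$, and that $Z'$ is a null set of parameters of $\mathcal M'$. Then $P(\theta,\pi)\notin P'(Z')$ for almost every $(\theta,\pi)$.*

*(c) If two items are dispensable at a point, then the full Jacobian has full column rank there.*

**Proof.** (a) By the analytic inverse function theorem, each full-rank point of $P'$ has a neighborhood $U$ with the following property. There is an analytic map $R$, from an open set containing $P'(U)$ into $U$, such that $R\circ P'$ is the identity on $U$. Countably many such $U$ cover the full-rank points.

For each $U$, consider the analytic map $P'\circ R\circ P-P$ on its open domain. On each component it either vanishes identically or has a null zero set. Remove these countably many null sets. If $(\theta,\pi)$ remains and its distribution is matched by a point of $U$, then the map vanishes near $(\theta,\pi)$. Thus $R\circ P$ supplies (3). The argument is the same with $\theta$ fixed.

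(b) The map $P'$ is locally Lipschitz, so $P'(Z')$ has $d$-dimensional Hausdorff measure zero. Off a null set, $P$ is locally bi-Lipschitz onto its image. The preimage of $P'(Z')$ is therefore null.

(c) A vector in the kernel of the full Jacobian is annihilated by the Jacobians of both marginals. Hence all its components vanish. ∎

Fix $\theta$. Let $A_j$ be the algebra of functions on $\mathcal A$ that are constant on each block of the partial information of item $j$. Note that $A_j\subseteq\Lambda$. The next lemma is the key step.

**Lemma 2.** *Suppose that (3) holds and that each $j\in D$ is dispensable in $\mathcal M'$ at $(\theta',\pi')$. Then there are linear maps $F_j:A_j\to\mathbb R^{\mathcal A'}$, $j\in D$, with $F_j(p_j^y)=p_j'^y$ and $F_j(1)=1$, such that for all $a_j\in A_j$ near $1$,*
$$\varphi\Big(\pi\prod_{j\in D}a_j\Big)=\pi'\prod_{j\in D}F_j(a_j),\tag{4}$$
$$\psi_l\Big(\pi\prod_{j\in D}a_j\Big)=\theta'_l\qquad\text{if }l\in\{0,\dots,J\}\setminus D\text{ or }a_l=1.\tag{5}$$
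*If item $j$ does not distinguish two classes of $\mathcal M'$, then each $F_j(a)$ takes the same value on them.*

**Proof.** *Step 1: one reweighting.* Fix $j\in D$. For $c\in\mathbb R^{k_j}$ near $(1,\dots,1)$, put
$$w=\sum_yc_y\,p_j^y,\qquad w'(\nu)=\sum_yc_y\,p_j'^y\big(\,\cdot\,;\psi_0(\nu),\psi_j(\nu)\big).$$
Multiply (3) by $c_y$, where $y$ is the response to item $j$, and sum over $y$. This gives
$$P_{-j}(\theta_{-j},\nu w)=P'_{-j}\big(\psi_{-j}(\nu),\varphi(\nu)w'(\nu)\big).$$
On the other hand, summing (3) at the point $\nu w$ over $y$ gives
$$P_{-j}(\theta_{-j},\nu w)=P'_{-j}\big(\psi_{-j}(\nu w),\varphi(\nu w)\big).$$
The arguments are admissible, because $\log w\in\Lambda$ and $\log w'(\nu)\in\Lambda'$. Dispensability makes $P'_{-j}$ injective near $(\theta'_{-j},\pi')$. Hence, for $(\nu,c)$ near $(\pi,1)$,
$$\varphi(\nu w)=\varphi(\nu)\,w'(\nu),\qquad\psi_l(\nu w)=\psi_l(\nu)\quad(l\ne j).\tag{6}$$

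*Step 2: repeated reweighting by one item.* Let $m=\dim A_j$. Choose a linear combination $u$ of the functions $p_j^y$ that takes distinct values on the $m$ blocks. Then $1,u,\dots,u^{m-1}$ is a basis of $A_j$. Call $a\in A_j$ *special* if
$$a=s\prod_{i=1}^{m-1}(1+t_iu)=s\sum_{r=0}^{m-1}e_r(t)\,u^r$$
with $(s,t)$ near $(1,0)$. Here $e_r$ is the $r$th elementary symmetric polynomial. The map $(s,t)\mapsto a$ has nonsingular Jacobian when the $t_i$ are distinct. So every neighborhood of $1$ in $A_j$ contains a nonempty open set of special elements.

Each factor of $a$, including $s$, has the form of $w$ in Step 1. Any factor can be applied last in (6). Therefore $\varphi(\pi a)/\pi'$ is linear in $s$ and affine in each $t_i$. It is also symmetric in $t$. Hence it equals $s\sum_re_r(t)h_r$ for some fixed $h_r\in\mathbb R^{\mathcal A'}$.

Define the linear map $F_j$ by $F_j(u^r)=h_r$. Then $\varphi(\pi a)=\pi'F_j(a)$ for special $a$. For such $a$, the function $F_j(a)$ is the product of the multipliers $w'$ that arise from successive uses of (6). Special elements span $A_j$, so the last assertion of the lemma follows.

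*Step 3: several items.* Let all $a_j$ be special, and apply their factors one item at a time. A multiplier for item $j$ depends on the current $\nu$ only through $(\psi_0(\nu),\psi_j(\nu))$. By (6), this pair does not change when the factors of other items are removed from $\nu$. The multipliers are thus the same as in Step 2, which gives (4) for special elements. The second part of (6) gives (5) for special elements.

Both identities are analytic on a product of balls around $1$, and they hold on a nonempty open subset. They therefore hold throughout. In the case $a_l=1$ of (5), this argument is applied to the other factors.

Finally, (4) and (6) give $F_j(w)=w'(\pi)$ for all $c$ near $1$. By linearity, $F_j(p_j^y)=p_j'^y$. Summing over $y$ gives $F_j(1)=1$. ∎

**Proof of Theorem 5.** By Lemma 1(a) and (c), we may assume that the equality is persistent. Take the maps $F_j$ from Lemma 2. Let $C_k$ be the algebra of functions on $\mathcal A$ that depend only on $\alpha_k$.

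Let $i\ne j$ be items of $D$ that detect attribute $k$, so that $C_k\subseteq A_i\cap A_j$. Take $f\in C_k$ and $b\in A_j$ near $1$. In (4), the product $fb$ can be assigned wholly to item $j$, or $f$ can be assigned to item $i$. Therefore
$$F_j(fb)=F_i(f)\,F_j(b).$$
By bilinearity this holds for all $f\in C_k$ and $b\in A_j$.

Setting $b=1$ shows that all items of $D$ detecting $k$ give the same map on $C_k$. The identity then shows that this map is a unital algebra homomorphism. Every unital homomorphism from $C_k$ to $\mathbb R$ is evaluation at one level of attribute $k$. Hence each $\beta\in\mathcal A'$ determines a level $\sigma_k(\beta)$ such that
$$F_j(fb)=(f\circ\sigma_k)\,F_j(b)\qquad(f\in C_k,\ b\in A_j)\tag{7}$$
for every $j\in D$ that detects $k$. Put $\sigma=(\sigma_1,\dots,\sigma_K)$.

Now take $f_k\in C_k$ near $1$, and assign each attribute to an item of $D$ that detects it. By (4) and (7),
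$$\varphi\Big(\pi\prod_kf_k\Big)=\pi'\prod_kf_k\circ\sigma_k.$$
For any given $l$, the assignment can avoid item $l$. So (5) gives $\psi(\pi\prod_kf_k)=\theta'$. Substituting into (3), we obtain
$$\sum_{\alpha\in\mathcal A}\pi_\alpha\prod_kf_k(\alpha_k)\,x_\alpha=\sum_{\beta\in\mathcal A'}\pi'_\beta\prod_kf_k(\sigma_k(\beta))\,x'_\beta.$$

Both sides are multilinear in $(f_1,\dots,f_K)$, so the identity holds for all $f_k$. Choose each $f_k$ to be the indicator of one level. If the resulting profile is outside $\mathcal A$, the left side vanishes, and positivity of $\pi'$ shows that $\sigma$ does not take that value. If the profile is in $\mathcal A$, we obtain (2), and its fiber under $\sigma$ is nonempty.

In case 1, $\sigma$ is a bijection. Taking total masses and one-item marginals in (2) gives equivalence.

In case 2, $A_j$ is spanned by the products $\prod_{k\in S_j}f_k$. By (7), $F_j(b)=b\circ\sigma$ for all $b\in A_j$. Taking $b=p_j^y$ gives $x'_\beta=x_{\sigma(\beta)}$. Thus $\sigma$ is injective, and case 1 applies. ∎

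This proof uses the exceptional set only through Lemma 1(a). We may therefore also read Theorem 5 with a null set of pairs $(\theta,\pi)$.

**Proof of Theorem 1 and Corollary 1.** Let $D$ be the set of dispensable items. Let $Z$ be the null set of points at which some item of $D$ is not dispensable. By Lemma 1(b) and (c), almost no parameter value has a competitor in $Z$. For almost every $\theta$, each attribute is detected at $\theta$ by two items of $D$. Apply case 1 of Theorem 5 with $\mathcal M'=\mathcal M$. The hypotheses of Corollary 1 imply A1. ∎

**Proof of Theorem 2.** Let $D$ be the set of dispensable items. As above, for almost every $(\theta,\pi)$, each competitor gives a persistent equality, and all items of $D$ are dispensable at it. We may also assume that $p_j(\alpha)\ne p_j(\alpha')$ at $\theta$ whenever item $j$ distinguishes $\alpha$ and $\alpha'$.

Lemma 2 applies at every base point $\nu$ near $\pi$. By its last assertion, it gives maps $F_j^\nu:A_j\to A_j$. They are analytic in $\nu$, since $F_j^\nu(a)=d\varphi_\nu(\nu a)/\varphi(\nu)$. Comparing total masses in (3) and using (4) gives
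$$\sum_\alpha\nu_\alpha\prod_{j\in D}a_j(\alpha)=\sum_\beta\varphi_\beta(\nu)\prod_{j\in D}F_j^\nu(a_j)(\beta).\tag{8}$$
By multilinearity, (8) holds for all $a_j\in A_j$.

Suppose that $F_j^\nu(a_j)=0$. Block indicators for the other items of $D$ isolate any given class, so (8) gives $a_j=0$. Thus $F_j^\nu$ is invertible.

Give each dual space $A_j^*$ the basis of evaluations at blocks. The resulting basis of $\bigotimes_{j\in D}A_j^*$ is indexed by words, with one block for each item. Each class $\alpha$ defines a word and a basis vector $v_\alpha$. By B1, these words have pairwise Hamming distance at least four.

Put $T(\nu)=\sum_\alpha\nu_\alpha v_\alpha$ and $H(\nu)=\bigotimes_j(F_j^\nu)^*$. Then (8) reads $T(\nu)=H(\nu)T(\varphi(\nu))$. Differentiating in $\nu_\alpha$ at $\pi$ gives
$$H^{-1}v_\alpha=\sum_{j\in D}X_jT(\pi')+T(\partial\varphi/\partial\nu_\alpha),$$
where $H=H(\pi)$ and each operator $X_j$ acts only on factor $j$.

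The right side is supported in the union of the balls of radius one around the class words. These balls are disjoint, and no two contain adjacent words. The left side is a nonzero product vector. Its support is a Cartesian product, and is therefore connected under changes of one coordinate. So the support lies in a single ball, say that of class $\tau(\alpha)$.

The vector $T(\pi')=\sum_\alpha\pi_\alpha H^{-1}v_\alpha$ has a nonzero part in each of the $M$ balls. Hence $\tau$ is a bijection, and $\pi_\alpha v_\alpha=\pi'_{\tau(\alpha)}Hv_{\tau(\alpha)}$. Evaluating with all $a_j=1$ gives $\pi'_{\tau(\alpha)}=\pi_\alpha$. Letting one $a_j$ vary gives $F_j(a_j)(\tau(\alpha))=a_j(\alpha)$. In particular, $p'_j(\tau(\alpha))=p_j(\alpha)$ for $j\in D$.

For an item $l\notin D$, equations (3), (4) and (5) show that (8) at $\nu=\pi$ remains true with the factors $p_l(\alpha)$ and $p'_l(\beta)$ inserted on the two sides. Block indicators then give $p'_l(\tau(\alpha))=p_l(\alpha)$. This proves the first assertion.

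Now suppose that any three items can be deleted. Every two classes are distinguished by four items, since otherwise some deletion would leave two proportional columns in the Jacobian. Fix $j$. Any other item avoids some triple containing $j$. A kernel vector of the Jacobian of $P_{-j}$ therefore vanishes in every component. So every item is dispensable, and B1 holds. ∎

We next prepare for Theorems 3 and 4. Put $x(z)=\bigotimes_j(1,z_j)$. After a change of basis in each factor, a link model has $x_\alpha=x(z(\alpha))$ with $z_j=g(\eta_j)$. A kernel vector of its Jacobian satisfies
$$\sum_\alpha\dot\pi_\alpha\,x(z(\alpha))+\sum_{\alpha,j}\pi_\alpha\,g'(\eta_j(\alpha))\,\dot\eta_j(\alpha)\,\partial_jx(z(\alpha))=0.\tag{9}$$

Call a set $E$ of pairs $(\alpha,j)$ *independent for $z$* if the vectors $x(z(\alpha))$, for all $\alpha$, and $\partial_jx(z(\alpha))$, for $(\alpha,j)\in E$, are together linearly independent. This property is open in $z$. It is unchanged by an invertible affine transformation of each $z_j$.

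Suppose that $z_j(\alpha)=\sum_{k\in S_j}b_{jk}\alpha_k$, and let $\eta^0$ be a point in the domain of $g$. Then $\eta_j=\eta^0+\varepsilon z_j$ is an admissible parameter for small $\varepsilon$, and
$$\frac{g(\eta_j)-g(\eta^0)}{\varepsilon g'(\eta^0)}\longrightarrow z_j\qquad(\varepsilon\to0).$$
Hence a set that is independent for such a linear $z$ is independent at some parameter value of the model.

Consider a forest whose vertices are the items and whose edges are the $K$ attributes. Write $(\alpha,i)\sim(\alpha',j)$ if $i$ and $j$ lie in the same tree, and $\alpha$ and $\alpha'$ differ exactly on the edges of the path from $i$ to $j$. This is an equivalence relation on pairs with $\alpha\in\{0,1\}^K$.

**Lemma 3.** *Let $z_j(\alpha)$ be the sum of $\alpha_k$ over the edges $k$ at $j$. Every set of pairwise inequivalent pairs is independent for $z$.*

**Proof.** We use induction on $K$. For $K=0$, the vectors $x(z)$ and $\partial_jx(z)$ at a single point are linearly independent.

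For $K\ge1$, let $u$ be a leaf joined to $v$ by edge $k$. Let $\alpha^*$ be $\alpha$ with coordinate $k$ flipped. The points $z(\alpha)$ and $z(\alpha^*)$ differ only in coordinates $u$ and $v$, by the same amount $\pm1$. Since $x$ is affine in each coordinate,
$$\partial_ux(z(\alpha))+\partial_vx(z(\alpha^*))=\pm\big(x(z(\alpha^*))-x(z(\alpha))\big).$$
We may therefore replace each pair $(\alpha,u)$ by the equivalent pair $(\alpha^*,v)$. The pairs remain distinct and inequivalent, and the span of all the vectors is unchanged.

Now every vector has the factor $(1,\alpha_k)$ in position $u$. It suffices to treat $\alpha_k=0$ and $\alpha_k=1$ separately. Each case is an instance of the lemma for the forest without $u$, up to a translation of $z_v$. ∎

**Lemma 4.** *For every forest with $K\ge7$ edges, there is a set $\Gamma$ of $K+1$ affinely independent points of $\{0,1\}^K\subset\mathbb R^K$, no two of which differ exactly on the edges of a path.*

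**Proof.** Gluing the components at one vertex preserves paths, so we may assume that the forest is a tree.

We begin with trees that have six edges. There are eleven: the path, seven spiders (trees with one branch vertex), and three trees with two branch vertices. The table labels all of them except the spider with legs of lengths $3,1,1,1$. The digits $0,\dots,7$ stand for elements of $\mathbb F_2^3$ in binary notation.

| Tree | Edges |
|---|---|
| path | 01, 13, 37, 74, 42, 25 |
| spider 4,1,1 | 01, 13, 37, 74, 05, 06 |
| spider 3,2,1 | 01, 13, 37, 05, 52, 06 |
| spider 2,2,2 | 01, 14, 02, 25, 03, 37 |
| spider 2,2,1,1 | 01, 13, 04, 47, 05, 06 |
| spider 2,1,1,1,1 | 01, 13, 04, 05, 06, 07 |
| star | 01, 02, 03, 04, 05, 06 |
| branch degrees 4,3 | 01, 12, 13, 04, 05, 06 |
| branch degrees 3,3, adjacent | 01, 12, 13, 37, 05, 06 |
| branch degrees 3,3, not adjacent | 01, 13, 34, 37, 05, 06 |

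In each row the seven vertex labels are distinct. The six sums $\delta_k\in\mathbb F_2^3$ of the labels at the ends of an edge are distinct and nonzero.

Let $G=\{\gamma\in\mathbb F_2^6:\sum_k\gamma_k\delta_k=0\}$. Along a nontrivial path, the $\delta_k$ add up to the sum of two distinct labels, which is nonzero. So no two points of $G$ differ exactly on a path.

A nonzero linear functional on $\mathbb F_2^3$ equals one on four nonzero vectors, and hence on at least three of the $\delta_k$. Thus $G^\perp$ has no word of weight one or two. The characters $1,(-1)^{\gamma_1},\dots,(-1)^{\gamma_6}$ of $G$ are therefore distinct, and so linearly independent. It follows that $G$ contains seven affinely independent points. This proves the assertion for the ten trees in the table.

Every tree with seven edges becomes one of these ten after the deletion of a suitable leaf. Indeed, suppose that it is the exceptional spider with one leaf added. If the leaf is added at the center, delete the end of the long leg; the center keeps degree five. Otherwise delete a leaf adjacent to the center; all degrees are then at most three.

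Finally, take a tree with $K\ge7$ edges and a leaf edge $k$ whose deletion gives a tree already treated. Extend the $K$ points for that tree by $\gamma_k=0$. Exactly $K$ paths contain edge $k$. So at most $K^2<2^{K-1}$ points with $\gamma_k=1$ are forbidden, and any other such point completes $\Gamma$. ∎

**Proof of Theorem 3.** Suppose that $|N(A)|\le|A|$ for some nonempty $A$. Fix the attributes outside $A$. The corresponding $2^{|A|}$ vectors $x_\alpha$ share all factors outside $N(A)$, so they lie in a space of dimension $2^{|N(A)|}$.

If these vectors are dependent for some choice of the fixed attributes, then (9) has a nonzero solution with $\dot\eta=0$. Otherwise $|N(A)|=|A|$, and they span that space for every choice. Then $\partial_jx(z(\alpha))$ lies in the span of the class vectors for all $\alpha$ and all $j\in N(A)$. Again (9) has a nonzero solution. So the model is not locally identifiable.

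Now suppose that $s(Q)\ge1$. We use the following theorem of Lovász [19]. If every nonempty subset $A$ of one side of a bipartite graph has at least $|A|+1$ neighbors, then the graph contains a forest in which each vertex of that side has degree two. Applied to $Q$, it gives a forest on the items in which edge $k$ joins two items that require attribute $k$.

Take $\Gamma$ from Lemma 4. The pairs in $\Gamma\times\{1,\dots,J\}$ are pairwise inequivalent. By Lemma 3, this set is independent at some parameter value of the model. At that value, let $\pi$ be the indicator of $\Gamma$. Then (9) forces $\dot\pi=0$, and $\dot\eta_j=0$ on $\Gamma$. Each $\dot\eta_j$ is affine, so it vanishes identically. The matrix of the system (9) is continuous in $\pi$, so it keeps full column rank at nearby positive $\pi$. This proves part 1.

If $s(Q)\ge2$, then deleting any item leaves surplus at least one. By part 1, every item is dispensable. Each attribute is required by at least three items, so Theorem 1 gives part 2. ∎

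**Proof of Theorem 4.** By Theorem 1 and C1, it suffices to show that each item corresponding to a row of $B$ is dispensable. Delete one such item, and let $U_k$ be the support of column $k$ in the remaining rows of $B$. By C1 and C2, the sets $U_k$ are distinct and have at least two elements.

Put $z_k(\alpha)=\alpha_k$ for $k\le K$, and $z_j(\alpha)=\sum_{k:\,j\in U_k}\alpha_k$ for the remaining items. We claim that the set of all pairs $(\alpha,j)$, with $\alpha\in\{0,1\}^K$, is independent for $z$. Given the claim, at some parameter value (9) has only the zero solution, for any $\mathcal A$ and $\Lambda$.

Suppose that
$$\sum_\alpha c_\alpha\,x(z(\alpha))+\sum_{\alpha,j}c_{j,\alpha}\,\partial_jx(z(\alpha))=0.$$
Expand each of the first $K$ factors in the basis $(1,0),(1,1)$. Let $y_\alpha$ be the product of the remaining factors of $x(z(\alpha))$, and let $\alpha^{(k)}$ be $\alpha$ with coordinate $k$ flipped. The coefficient of the basis vector indexed by $\alpha$ gives
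$$\tilde c_\alpha\,y_\alpha+\sum_{j>K}c_{j,\alpha}\,\partial_jy_\alpha+\sum_{k\le K}\pm c_{k,\alpha^{(k)}}\,y_{\alpha^{(k)}}=0,\tag{10}$$
where $\tilde c_\alpha=c_\alpha+\sum_{k\le K}\pm c_{k,\alpha}$.

If some $c_{k,\alpha^{(k)}}$ is nonzero, choose such a $k$ with $U_k$ maximal under inclusion. Apply to (10) the linear functional given by the multi-affine polynomial $\prod_{j\in U_k}(z_j-z_j(\alpha))$. Since $|U_k|\ge2$, this polynomial and its gradient vanish at $z(\alpha)$. It is nonzero at $z(\alpha^{(l)})$ exactly when $U_k\subseteq U_l$. Only the term for $k$ survives, which is a contradiction.

Thus $c_{k,\alpha}=0$ for all $k\le K$ and all $\alpha$. The vectors $y_\alpha$ and $\partial_jy_\alpha$, $j>K$, are linearly independent for each $\alpha$. So (10) shows that the other coefficients vanish too. ∎

**Proof of Theorem 6.** Let the true model have dimension $d$, and let $P_0$ be the true distribution. In each candidate, dispensability and detection hold off a null set. Apply Lemma 1(b) and case 2 of Theorem 5. For almost every true parameter, every representation of $P_0$ in a candidate of dimension at most $d$ avoids that null set and is equivalent to the truth.

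If the compact image of a candidate omits $P_0$, its maximized log-likelihood falls below that of $P_0$ by an amount of order $n$. If the image contains $P_0$, its maximized log-likelihood lies between those of $P_0$ and of the empirical distribution. These two differ by $O_p(1)$. Hence, with probability tending to one, BIC selects a candidate that contains $P_0$ and has dimension at most $d$.

In any such candidate, Pinsker's inequality shows that the fitted distribution is within $O_p(n^{-1/2})$ of $P_0$. Each representation of $P_0$ is a full-rank point, by Lemma 1(c). So there are finitely many in the compact set, and the parameterization is bi-Lipschitz near each. By compactness, the estimator is within $O_p(n^{-1/2})$ of one of them. This gives the stated rate. It also shows that, with probability tending to one, the threshold $n^{-1/4}$ separates equal response vectors from unequal ones.

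Finally, suppose that all candidates use full binary cubes. Then $M=2^K$ determines $K$. For a set $I$ of items, the tuple $(p_j(\alpha))_{j\in I}$ takes exactly $2^{|\bigcup_{j\in I}S_j|}$ values, both at the truth and at the equivalent representation in the selected model. The two $Q$-matrices therefore have the same number of columns vanishing on $I$, for every $I$. By Möbius inversion, they have the same multiset of columns. ∎
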